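\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Price filtrations and the existence of rational expectations equilibria in continuous time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_t=\E^{\QQ}[\psi|\F_t]$ be an equilibrium price in a Brownian economy. We study the information contained in its path. In the Grossman--Stiglitz economy with one stock and Brownian noise supply, we construct a fully revealing equilibrium for every bounded, monotone, nonconstant payoff. For an open dense set of bounded continuous payoffs of any number of factors, we construct an equilibrium that reveals the noise and leaves no value to private information. For a smooth increasing payoff, every regular equilibrium with informed and uninformed agents reveals the terminal noise wherever the payoff has nonzero curvature. Finally, a Markov price with the martingale representation property reveals the Brownian motion up to the symmetries of the data. This yields efficient rational expectations equilibria for general utilities and arbitrary private information.
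\end{abstract}

\begin{description}
\item[Keywords:] rational expectations equilibrium, noise trading, martingale representation property, endogenous completeness, quadratic variation.
\item[AMS Subject Classification (2020):] 60G44, 60G35, 91B44, 91B51.
\end{description}

\section{Introduction}

Let $(\F_t)_{t\in[0,1]}$ be the filtration of a Brownian motion $W$ under $\PP$. Given the dividends $\psi$ of the traded stocks and a pricing measure $\QQ\sim\PP$, the stock prices are
\begin{equation}\label{eq:S}
S_t=\E^{\QQ}[\psi|\F_t],\quad t\in[0,1].
\end{equation}
A central question of financial economics is whether trading in these few stocks can deliver an efficient allocation. The theory of \emph{endogenous completeness} answers it by verifying the Martingale Representation Property (MRP) for $S$. This has been done for diffusions in \cite{AR,HMT,RH,K15}. On a general filtration, Kramkov and Pulido \cite{KP19} prove that the measures $\QQ$ giving the MRP are dense as soon as one of them exists.

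The strategies produced by the MRP are adapted to $(\F_t)$. To follow them, every agent has to observe every shock in the economy. If information is private, then an agent may have nothing but the filtration $(\F^S_t)$ generated by the prices. This filtration is itself an output of the equilibrium, and one arrives at the existence problem for \emph{rational expectations equilibria}.

In static economies the problem is governed by a count of dimensions. Revealing equilibria exist generically if the signals are finite or have small dimension relative to the prices \cite{Radner,Allen}. Existence can fail robustly if the dimensions are equal \cite{JR}, while for larger signals the general construction uses highly irregular prices \cite{Jordan}. The same count underlies the model of Grossman and Stiglitz \cite{GS}. There a random supply is added so that one price cannot disclose two shocks, and private information keeps its value. Wang \cite{Wang} developed this model in continuous time with linear Gaussian dynamics.

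Breon-Drish \cite{BD} treats non-Gaussian payoffs in one period. In continuous time, the closest works are those of Detemple, Rindisbacher, and Robertson \cite{DRR} and Detemple and Robertson \cite{DR}. In these papers the factor process is public, the private signals arrive at time zero, and prices disclose a noisy combination of them. Malamud \cite{Malamud} obtains full revelation despite noise in a static market with a complete set of options and non-exponential informed agents.

Here the flow of shocks itself is private. We show that the count of dimensions then ceases to apply. Our main results are Theorems~\ref{th:noise}, \ref{th:all}, and~\ref{th:mrp}.

Theorem~\ref{th:noise} concerns one stock with dividend $g(X_1)$ and supply $Z$, where $X$ and $Z$ are independent Brownian motions. If $g$ is bounded, monotone, and nonconstant, then there is an equilibrium in which the single price $S$ reveals both $X$ and $Z$. If $X$ has any dimension, then for an open dense set of bounded continuous $g$ there is an equilibrium that reveals $Z$. These equilibria serve all information structures at once, and private information has no value in them. Thus the paradox that noise was meant to remove comes back, for instance, after the Gaussian payoff is truncated at an arbitrarily high level.

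We do not prove uniqueness. Theorem~\ref{th:all}, however, applies to \emph{all} regular equilibria with informed and uninformed agents and a smooth increasing $g$. It shows that prices always reveal $Z_1g''(X_1)$. As a consequence, regular equilibria driven by a one-dimensional innovation process, as in the linear theory, require a Gaussian payoff.

Theorem~\ref{th:mrp} states that a Markov martingale \eqref{eq:S} with the MRP reveals $W$ up to the symmetries of its terminal data. In the terminal-consumption version of the economy of \cite{AR}, it follows that every Arrow--Debreu equilibrium can be implemented under arbitrary private information, provided that the dividends have no symmetry or the endowments are functions of the dividends.

The extra information comes from volatility, the volatility of volatility, and so on. That quadratic variation can be informative is well known in filtering \cite{JL,CKX}. The difficulty is to show that it is informative enough when the price solves a nonlinear equation and has no explicit form. We use the fact that the common level sets of all iterated volatilities are \emph{equidistant}. This is an analytic counterpart of a construction of Mendes and Radeschi \cite{MR} for algebras of polynomials on spheres. Equidistance allows us to read the information in the price from its behavior at infinity, for which rough heat kernel bounds suffice.

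\section{Revealing equilibria in the presence of noise}
\label{sec:noise}

Throughout, $W$ is a $d$-dimensional Brownian motion with $W_0=0$, and $(\F_t)_{t\in[0,1]}$ is its filtration. All filtrations are completed and right-continuous. We write $\tau=1-t$, denote the heat semigroup of $\frac12\Delta$ by $(T_r)$, and use a dot for the scalar product and a star for the transpose.

An economy consists of dividends $\psi$, a supply process $\Theta$, and finitely many agents. Agent $i$ has a utility function $U_i$, a terminal endowment $\Lambda_i$, and a private filtration $\mathcal H^i_t\subset\F_t$. Given $\QQ$ and $S$ as in \eqref{eq:S}, a predictable $S$-integrable process $\gamma$ is \emph{admissible} if $\int\gamma\,dS$ is a $\QQ$-supermartingale. This includes all strategies whose gains are bounded below.

\begin{Definition}
A measure $\QQ\sim\PP$, the prices \eqref{eq:S}, and strategies $(\gamma^i)$ form a \emph{rational expectations equilibrium} if $\sum_i\gamma^i=\Theta$, $dt\times d\PP$-a.e., and $\gamma^i$ maximizes
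\[
\E\Bigl[U_i\Bigl(\Lambda_i+\int_0^1\gamma\,dS\Bigr)\Bigr]
\]
in the class of admissible $(\mathcal H^i_t\vee\F^S_t)$-predictable $\gamma$. The equilibrium is \emph{fully revealing} if $(\F^S_t)=(\F_t)$. It is \emph{universal} if every $\gamma^i$ is $(\F^S_t)$-predictable and is optimal among all admissible $(\F_t)$-predictable strategies.
\end{Definition}

A universal equilibrium is a rational expectations equilibrium for every choice of the private filtrations. In it no agent would pay for information.

In the \emph{noisy economy}, $W=(X,Z)$ takes values in $\R^k\times\R$ and
\[
\psi=g(X_1),\qquad \Theta=Z,\qquad \Lambda_i=0,\qquad U_i(w)=-e^{-a_iw},
\]
where $g$ is real-valued and $a_i>0$. We define $a>0$ by $1/a=\sum_i1/a_i$ and denote by $m$ and $M$ the essential infimum and supremum of $g$.

We can now state the first main result.

\begin{Theorem}\label{th:noise}
Let $g$ be bounded, Borel, and continuous almost everywhere.
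\begin{enumerate}
\item[(i)] If $k=1$ and $g$ has different limits at $-\infty$ and $+\infty$, then the noisy economy has a universal, fully revealing equilibrium.
\item[(ii)] If $k\geq1$ and either $m<\liminf_{|x|\to\infty}g(x)$ or $M>\limsup_{|x|\to\infty}g(x)$, then the noisy economy has a universal equilibrium. In it $Z$ is adapted to $(\F^S_t)$.
\end{enumerate}
\end{Theorem}

The condition in (ii) defines an open dense subset of the bounded continuous functions with the uniform norm. For density, subtract a small bump near a point where $g$ is close to $m$. No smallness of $a$ or $g$ is required.

The Gaussian payoff behaves differently.

\begin{Example}
Let $k=1$ and $g(x)=x$. Set $S_t=X_t-a(1-t)Z_t$. Integration by parts gives
\[
\frac{a^2}4-a\int_0^1Z\,dS=-a\int_0^1Z\,dX-\frac{a^2}2\int_0^1Z^2\,dt.
\]
The exponential of this variable is the density of a martingale measure for $S$. As in the proof below, $S$ is then an equilibrium price under full information, with positions $(a/a_i)Z$. The shift of $(X_t,Z_t)$ by $(at(1-t),t)$ leaves $S$ unchanged and produces an equivalent law. Hence $Z_t$ is not $\F^S_1$-measurable for any $t>0$, and an uninformed agent cannot hold the required position. On the other hand, Theorem~\ref{th:noise}(i) applies to $\max(-N,\min(x,N))$ for every $N>0$.
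\end{Example}

The proof of Theorem~\ref{th:noise} combines the geometric results of Appendix~\ref{app:qv} with the price function $s=s(t,p)$, $p=(x,z)$, constructed in Theorem~\ref{th:price}. Fix $t\in(0,1)$ and write $f=s(t,\cdot)$. Integrating over $z'$ in \eqref{eq:rep} and using \eqref{eq:gauss}, we obtain that
\[
f(p)=\int_{\R^k}g\,d\mu_p,
\]
where the probability measure $\mu_p$ has a density proportional to a function $k_p$ such that
\begin{equation}\label{eq:k}
C^{-1}e^{-C|y-x|^2-azg(y)}\leq k_p(y)\leq Ce^{-|y-x|^2/C-azg(y)}.
\end{equation}
The constant $C$ does not depend on $p$ and may change from line to line.

\begin{Lemma}\label{lem:inf}
Suppose that $m<M$. Then:
\begin{enumerate}
\item[(a)] $m<f<M$.
\item[(b)] For every $\delta>0$, $\mu_p(\{y:|y-x|\geq\delta|p|\})\to0$ as $|p|\to\infty$.
\item[(c)] If $c<c'<M$ and $z\leq0$, then
\[
\mu_p(g\leq c)\leq Ce^{-a|z|(c'-c)}\Bigl(\int_{\{g\geq c'\}}e^{-C|y-x|^2}dy\Bigr)^{-1}.
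\]
\item[(d)] Locally uniformly in $x$, $f\to M$ as $z\to-\infty$ and $f\to m$ as $z\to+\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item (a) holds because $k_p>0$. By \eqref{eq:k}, the probability in (b) is at most
\[
Ce^{a(M-m)|z|}\int_{|y|\geq\delta|p|}e^{-|y|^2/C}dy,
\]
which tends to zero. For (c), apply the upper bound in \eqref{eq:k} on $\{g\leq c\}$ and the lower bound on $\{g\geq c'\}$. Item (c) gives the first limit in (d). The second follows after the change of $(f,g,z)$ to $(-f,-g,-z)$, which preserves \eqref{eq:k}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noise}]
Take $S$ and $\QQ$ from Theorem~\ref{th:price} and set $\gamma^i=(a/a_i)Z$. These strategies clear the market, their gains are $\QQ$-martingales, and $U_i'(\int_0^1\gamma^idS)=y_i\,d\QQ/d\PP$ for constants $y_i>0$. If $\gamma$ is admissible, then by concavity
\begin{equation}\label{eq:concave}
U_i\Bigl(\int_0^1\gamma\,dS\Bigr)\leq U_i\Bigl(\int_0^1\gamma^idS\Bigr)+y_i\frac{d\QQ}{d\PP}\int_0^1(\gamma-\gamma^i)\,dS.
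\end{equation}
Taking expectations we see that $\gamma^i$ is optimal under full information. It remains to show that $Z$, and in case (i) also $X$, is adapted to $(\F^S_t)$.

Fix $t\in(0,1)$. Let $G$ and $\sim$ be the open set and the equivalence relation of Theorem~\ref{th:equi} for the analytic function $f=s(t,\cdot)$. As $W_t\in G$ almost surely, Lemmas~\ref{lem:qv} and~\ref{lem:factor} reduce our task to showing that the coordinate $z$, and in case (i) also $x$, is constant on the equivalence classes in $G$. We obtain this from Lemma~\ref{lem:escape}.

\emph{Case (i).} Changing the sign of $x$ if necessary, we choose $c$ with $g(-\infty)<c<g(+\infty)$. By Lemma~\ref{lem:inf}(b), $f(p)\to g(\pm\infty)$ as $|p|\to\infty$ in any cone $\{\pm x\geq\delta|p|\}$, $\delta>0$. Since $G$ is dense, the saturated set $E=G\cap\{f<c\}$ satisfies
\[
\dist(p,E)=\max(x,0)+o(|p|),\quad |p|\to\infty.
\]
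By Theorem~\ref{th:equi}, the sets
\[
E_n=\{p\in G:\dist(p,E)\geq n\}
\]
are also saturated. The asymptotic formula shows that $\dist(0,E_n)/n\to1$. It also shows that $q_n/n\to(1,0)$ whenever $q_n\in E_n$ and $|q_n|/n\to1$. Thus $(E_n)$ escapes in the direction $(1,0)$, and $x$ is constant on the classes.

It follows that the sets
\[
E_n'=\{p\in G:|x|<1,\ f(p)<m+1/n\}
\]
are saturated. They are nonempty by Lemma~\ref{lem:inf}(d). By (a) and (d), $f$ is bounded away from $m$ on every half-strip $\{|x|\leq1,\ z\leq N\}$. Hence $(E_n')$ escapes in the direction $(0,1)$, and $z$ is constant on the classes.

\emph{Case (ii).} After the change of signs used in Lemma~\ref{lem:inf}, if needed, we can choose
\[
m<c<c'<\liminf_{|x|\to\infty}g(x).
\]
The sets $E_n=G\cap\{f<m+1/n\}$ are saturated. They are nonempty by (d), and $\dist(0,E_n)\to\infty$ by (a). Let $q_n\in E_n$. As $f(q_n)\to m$, we have
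\begin{equation}\label{eq:one}
\mu_{q_n}(g\leq c)\to1.
\end{equation}
Let $(\xi,\eta)\in\R^k\times\R$ be a limit point of $q_n/|q_n|$. The set $\{g<c'\}$ is bounded. Therefore, if $\xi\neq0$, then \eqref{eq:one} contradicts (b). For the same reason the integral in (c) is bounded away from zero uniformly in $x$. Therefore, if $\eta=-1$, then \eqref{eq:one} contradicts (c). We conclude that $(E_n)$ escapes in the direction $(0,1)$, and $z$ is constant on the classes.
\end{proof}

\begin{Remark}
The proof is unchanged if $(\F_t)$ carries further independent Brownian motions. Thus the private filtrations may also be generated by noisy observations of $X$ and $Z$.
\end{Remark}

\section{Revelation of noise in all regular equilibria}
\label{sec:all}

Let $d\geq2$, $X=W^1$, $Z=W^2$, and $\psi=g(X_1)$. We consider the information structure of \cite{GS,Wang}. One agent observes $W$, has exponential utility with risk aversion $a$, and holds $\gamma$ shares. The other agents observe only the price and hold the rest of the supply $Z$. Their preferences play no role. All we use is the first-order condition of the informed agent and the clearing of the market:
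\begin{equation}\label{eq:foc}
\begin{gathered}
\frac{d\QQ}{d\PP}=\mathrm{const}\,\exp\Bigl(-a\int_0^1\gamma\,dS\Bigr),\qquad S_t=\E^{\QQ}[g(X_1)|\F_t],\\
\int\gamma\,dS\text{ is a $\QQ$-martingale},\qquad \kappa:=Z-\gamma\text{ is $(\F^S_t)$-adapted}.
\end{gathered}
\end{equation}

Let $b$ be the drift of $W$ under $\QQ$, so that $W^{\QQ}=W-\int b\,dt$ is a $\QQ$-Brownian motion. For an It\^o process $A$ we write
\[
dA=\dot A\,dt+DA\cdot dW^{\QQ},\qquad DA=(D_1A,\dots,D_dA).
\]
We call $A$ \emph{regular} if $\sup_t\E^{\QQ}[|\dot A_t|^r+|DA_t|^r]<\infty$ for every $r\geq1$. A solution of \eqref{eq:foc} is a \emph{regular equilibrium} if $\gamma$ and the coordinates of $b$ are regular. No Markov structure is assumed. By Remark~\ref{rem:regular}, the equilibrium of Theorem~\ref{th:noise}(i) is regular if $g$ is smooth with bounded derivatives.

The second main result reads as follows.

\begin{Theorem}\label{th:all}
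Suppose that $g\in C^4(\R)$ has bounded derivatives of orders $1$ to $4$ and $g'>0$. Then in every regular equilibrium the random variable $Z_1g''(X_1)$ is $\F^S_1$-measurable. If $g$ is not affine, then there is no regular equilibrium in which the $\QQ$-martingale $S$ has the MRP in its own filtration.
\end{Theorem}

For a process $\rho$ we write $\rho=O(\tau^\alpha)$ if the variables
\[
\delta^{-2\alpha-1}\int_{1-\delta}^1|\rho_t|^2dt
\]
are bounded in probability as $\delta\downarrow0$. This property survives multiplication by a process that is continuous on $[0,1]$. If $\rho=O(\tau^\alpha)$ and $\rho'=O(\tau^\beta)$, then $\delta^{-1-\alpha-\beta}\int_{1-\delta}^1|\rho||\rho'|\,dt$ is bounded in probability. We abbreviate $\E^{\QQ}[\,\cdot\,|\F_t]$ to $\E_t$.

\begin{Lemma}\label{lem:exp}
Let $A$ be regular and $Y_t=\E_t\int_t^1A_r\,dr$. Then
\[
Y=\tau A+O(\tau^2),\qquad Y^2=O(\tau^2),\qquad DY=\tau DA+O(\tau^{3/2}).
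\]
If $A_1=0$, then $DA=O(\tau^{1/2})$.
\end{Lemma}

\begin{proof}
Suppose that $N_t=\E_t\int_t^1\rho_r\,dr$, where $\rho$ is progressive and $\E^{\QQ}[\rho_t^2]\leq C\tau^{2\alpha}$, $\alpha\geq0$. By It\^o's isometry,
\[
\E^{\QQ}\int_{1-\delta}^1|DN|^2dt\leq\E^{\QQ}\Bigl(\int_{1-\delta}^1\rho\,dt\Bigr)^2\leq C\delta^{2\alpha+2},
\]
so that $DN=O(\tau^{\alpha+1/2})$. Integration by parts gives
\[
Y_t=\tau A_t+\E_t\int_t^1(1-r)\dot A_r\,dr,
\]
and the first three relations follow. If $A_1=0$, then $A_t=-\E_t\int_t^1\dot A_r\,dr$, and we take $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
The derivatives of $g$ are evaluated at $X$, and $\mathbf e$ is the first basis vector of $\R^d$. The process $A=\frac12g''+g'b^1$ is regular, and It\^o's formula gives $S_t=g(X_t)+\E_t\int_t^1A_r\,dr$. By Lemma~\ref{lem:exp},
\[
\sigma:=DS=g'\mathbf e+\tau DA+O(\tau^{3/2}).
\]
As $0\leq|g'\mathbf e+y|-g'-y_1\leq|y|^2/(2g')$ for $y\in\R^d$, we deduce that
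\[
|\sigma|=g'+\tau D_1A+O(\tau^{3/2}).
\]

We compare this volatility with $F(S)$, where $F=g'\circ g^{-1}$. Almost every path of $(S,g(X))$ stays in a compact subset of $g(\R)^2$. Taylor's formula and Lemma~\ref{lem:exp} thus yield
\[
F(S)=g'+\tau Ag''/g'+O(\tau^2).
\]
Since $D_1A=\frac12g'''+g''b^1+g'D_1b^1$, we obtain that
\begin{equation}\label{eq:vol}
|\sigma|-F(S)=\tau\bigl(c(X)+g'D_1b^1\bigr)+O(\tau^{3/2}),
\end{equation}
where $c=\frac12(g'''-(g'')^2/g')$.

Next we compute $D_1b^1$. From \eqref{eq:foc},
\[
\int_0^1b\cdot dW^{\QQ}+\frac12\int_0^1|b|^2dt=\mathrm{const}-a\int_0^1\gamma\,dS.
\]
We apply $\E_t$ and compare the diffusion coefficients. This gives $b+DR=-a\gamma\sigma$, where $R_t=\frac12\E_t\int_t^1|b|^2dr$. By Lemma~\ref{lem:exp}, $DR=O(\tau)$. Hence the regular process $B=b^1+a\gamma g'$ is $O(\tau)$. Being continuous, it vanishes at $t=1$, and so $DB=O(\tau^{1/2})$. As $D_1\gamma=-D_1\kappa$, it follows that
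\[
D_1b^1=-a\gamma g''+ag'D_1\kappa+O(\tau^{1/2}).
\]
We substitute this into \eqref{eq:vol}. We also have
\[
F(S)\sigma=(g')^2\mathbf e+O(\tau),\qquad D\kappa=O(1),\qquad d[S,\kappa]=\sigma\cdot D\kappa\,dt.
\]
Consequently, as $\delta\downarrow0$,
\begin{multline*}
\frac2{\delta^2}\Bigl(\int_{1-\delta}^1(|\sigma|-F(S))\,dt-a\int_{1-\delta}^1\tau F(S)\,d[S,\kappa]\Bigr)\\
\longrightarrow c(X_1)-a\gamma_1g'(X_1)g''(X_1)
\end{multline*}
in probability. The left side is $\F^S_1$-measurable, because $|\sigma|^2=d[S]/dt$ and $\kappa$ is $(\F^S_t)$-adapted. So are $X_1=g^{-1}(S_1)$ and $\kappa_1$. As $Z_1=\gamma_1+\kappa_1$, the first assertion follows.

Suppose now that $g$ is not affine. Choose $f_1,f_2\in C_c^\infty(\R^2)$ supported in $\{g''\neq0\}\times\R$ and equal to $x$ and $z$, respectively, on some open disk. By the first assertion, the variables $f_j(X_1,Z_1)$ are $\F^S_1$-measurable. If $S$ has the MRP in $(\F^S_t)$, then they are terminal values of bounded stochastic integrals $N^j$ with respect to $S$, up to constants. These integrals are also $(\F_t)$-martingales under $\QQ$, and the vectors $DN^1$ and $DN^2$ are both parallel to $\sigma$. However, Lemma~\ref{lem:exp} gives $D_iN^j=\partial_if_j(X,Z)+O(\tau)$, and therefore
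\[
0=\frac1\delta\int_{1-\delta}^1\det(D_iN^j)_{i,j\leq2}\,dt\longrightarrow\det(\partial_if_j)(X_1,Z_1)
\]
in probability. The limit equals $1$ with positive probability, a contradiction.
\end{proof}

\section{The filtration of a martingale with the MRP}
\label{sec:mrp}

Let $g:\R^d\to\R^n$ and $h:\R^d\to(0,\infty)$ be Borel functions such that $(1+|g(W_1)|)h(W_1)$ is integrable. Define $S$ by \eqref{eq:S}, with $\psi=g(W_1)$ and $d\QQ/d\PP$ proportional to $h(W_1)$. Then $S_t=s(t,W_t)$, where
\[
s=u/v,\qquad u(t,\cdot)=T_\tau(gh),\qquad v(t,\cdot)=T_\tau h.
\]
These functions are analytic on $(0,1)\times\R^d$, and every coordinate of $s$ solves
\begin{equation}\label{eq:heat}
\partial_ts+\tfrac12\Delta s+\nabla\log v\cdot\nabla s=0.
\end{equation}
The MRP holds if and only if the $n\times d$ Jacobian matrix $J=\partial s/\partial x$ has rank $d$ almost everywhere. By analyticity it suffices to have this at one point. The maps $s(t,\cdot)$ need not be injective.

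\begin{Definition}
An isometry $\varphi(y)=Oy+c$ of $\R^d$ is a \emph{symmetry} of $(g,h)$ if there are $\beta\in\R^d$ and $C>0$ such that, for almost every $y$,
\[
g(\varphi(y))=g(y),\qquad h(\varphi(y))=Ce^{\beta\cdot Oy}h(y).
\]
The vector $\beta$ is determined by $\varphi$, and we set $\varphi_t(x)=\varphi(x)-\tau\beta$.
\end{Definition}

The third main result says that only symmetries can conceal the state in a complete market of this form.

\begin{Theorem}\label{th:mrp}
Suppose that $S$ has the MRP. Let $F$ be a Borel function on $(0,1)\times\R^d$ such that $F(t,\varphi_t(x))=F(t,x)$ for every symmetry $\varphi$ of $(g,h)$. Then $F(t,W_t)$ coincides $dt\times d\PP$-a.e.\ with an $(\F^S_t)$-predictable process. In particular, if the identity is the only symmetry, then $(\F^S_t)=(\F_t)$.
\end{Theorem}

The main step is to show that a moving symmetry of the prices comes from the terminal data.

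\begin{Lemma}\label{lem:sym}
Suppose that $S$ has the MRP. Let $\chi_t(x)=O_tx+c_t$ be isometries that depend smoothly on $t$ in an open subinterval of $(0,1)$ and satisfy $s(t,\chi_t(x))=s(t,x)$ for all $x$. Then for every $t$ in this interval, $\chi_t=\varphi_t$ for some symmetry $\varphi$.
\end{Lemma}

\begin{proof}
We apply $\partial_t+\frac12\Delta$ to the identity $s(t,\chi_t(x))=s(t,x)$ and use \eqref{eq:heat}. Since $J$ has rank $d$ on a dense set, we obtain that
\[
\nabla_x\bigl(\log v(t,\chi_t(x))-\log v(t,x)\bigr)=O_t^*(O_t'x+c_t').
\]
The matrix $O_t^*O_t'$ is antisymmetric. By the last identity it is also a Hessian, and so it vanishes. Fix $t$ and set $O=O_t$, $\beta=c_t'$, and $\varphi=\chi_t+\tau\beta$. Then for some $C>0$,
\begin{equation}\label{eq:uv}
(u,v)(t,\chi_t(x))=Ce^{\beta\cdot Ox}(u,v)(t,x),\quad x\in\R^d.
\end{equation}
For $w=h$ or $w=gh$, let $\widetilde w(y)=w(\varphi(y))e^{-\beta\cdot Oy}$. A Gaussian change of variables gives
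\[
T_\tau\widetilde w(x)=e^{-\beta\cdot Ox+\tau|\beta|^2/2}\,T_\tau w(\chi_t(x)),
\]
where both integrals converge absolutely. By \eqref{eq:uv}, $T_\tau\widetilde w=C'T_\tau w$ with the same constant $C'>0$ for both choices of $w$. The uniqueness theorem for the two-sided Laplace transform yields $\widetilde w=C'w$ almost everywhere. Thus $\varphi$ is a symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mrp}]
Let $\Phi=\Phi(t,x)$ be the sequence of analytic functions from Lemma~\ref{lem:qv}. It contains the coordinates of $s$ and the entries of $JJ^*$. For a set $I$ of $d$ indices, denote by $s^I$ the corresponding coordinates of $s$ and by $J^I$ their Jacobian matrix. Cover $\{\det J^I\neq0\}$ by countably many open sets on which $(t,x)\mapsto(t,s^I(t,x))$ is an analytic diffeomorphism onto its image.

For two members $V$ and $V'$ of this cover, the conditions
\[
s^I(t,\chi(t,x))=s^I(t,x),\qquad (t,x)\in V,\qquad (t,\chi(t,x))\in V',
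\]
define an analytic map $\chi$ on an open subset of $V$. Restricting to connected components and varying $I$, $V$, and $V'$, we get a countable family of such maps. The value $(\det J^I)^2$ is determined by $\Phi$. Hence, if $J(t,x)$ has rank $d$ and $\Phi(t,y)=\Phi(t,x)$, then $y=\chi(t,x)$ for some $\chi$ in the family.

As in \cite{KP19}, we now use the dichotomy for zeros of analytic functions. For each $\chi$ the identity
\begin{equation}\label{eq:chi}
\Phi(t,\chi(t,x))=\Phi(t,x)
\end{equation}
holds either on its whole domain or on a Lebesgue null set. Let $N$ be the union of these null sets and of the set where $J$ has rank less than $d$. It is a Borel null set.

Let $(t_0,x_0)\notin N$ and $\Phi(t_0,y)=\Phi(t_0,x_0)$. Then $y=\chi(t_0,x_0)$ for a map $\chi$ that satisfies \eqref{eq:chi} identically. The invertible matrices $A=J^I(t,x)$ and $B=J^I(t,\chi(t,x))$ satisfy $AA^*=BB^*$. Therefore $\partial\chi/\partial x=B^{-1}A$ is orthogonal. It follows that $\chi(t,x)=O_tx+c_t$ near $(t_0,x_0)$, with orthogonal $O_t$. By analyticity, $s(t,O_tx+c_t)=s(t,x)$ for all $x\in\R^d$ and all $t$ near $t_0$. Lemma~\ref{lem:sym} gives $y=\varphi_{t_0}(x_0)$ for a symmetry $\varphi$, and so $F(t_0,y)=F(t_0,x_0)$.

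By Lemma~\ref{lem:factor}, $F(t,x)=\widetilde F(t,\Phi(t,x))$ outside $N$ for a Borel function $\widetilde F$. Lemma~\ref{lem:qv} now yields the first assertion. For the second, take $F(t,x)=x$ and use the continuity of $W$.
\end{proof}

We apply the theorem to an economy with $\psi=g(W_1)$, $\Theta=0$, and $\Lambda_i=e_i(W_1)$. The functions $e_i\geq0$ are Borel, $e=\sum_ie_i>0$, and the initial shares are counted in the endowments. Every $U_i$ is strictly concave and continuously differentiable on $(0,\infty)$, with $U_i'(0+)=\infty$ and $U_i'(\infty)=0$. We set $U_i(0)=U_i(0+)$ and $U_i=-\infty$ on $(-\infty,0)$.

An \emph{Arrow--Debreu equilibrium} consists of positive random variables $\zeta$ and $(c_i)$ and positive constants $(y_i)$ such that $\zeta(1+e(W_1)+|\psi|)$ and $U_i(c_i)$ are integrable and
\[
U_i'(c_i)=y_i\zeta,\qquad \E[\zeta(c_i-\Lambda_i)]=0,\qquad \sum_ic_i=e(W_1).
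\]
Its existence is classical if, for instance, $\psi$ is integrable, $\E[\Lambda_i]>0$ for all $i$, and $e$ and $1/e$ are bounded; see \cite{Dana}.

\begin{Corollary}\label{cor:ree}
Assume that
\begin{enumerate}
\item[(a)] at some point $x_0$ the function $e$ is continuous and $g$ is differentiable with a derivative of rank $d$;
\item[(b)] every isometry that preserves $g$ a.e.\ also preserves every $e_i$ a.e.
\end{enumerate}
Then every Arrow--Debreu allocation is the terminal wealth of a universal equilibrium in which $S$ has the MRP. If only the identity preserves $g$, then this equilibrium is fully revealing.
\end{Corollary}

Condition (a) is a terminal rank condition of the type used in \cite{AR}. Condition (b) holds for all endowments if $g$ has no symmetry, and for all $g$ if the endowments are functions of the dividends.

\begin{proof}
From $\sum_i(U_i')^{-1}(y_i\zeta)=e(W_1)$ we see that $\zeta$ and $c_i$ are continuous functions of $e(W_1)$. Thus $\zeta=h(W_1)$, where $h$ is continuous at $x_0$. Define $\QQ$ and $S$ as at the beginning of the section.

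Differentiation of the heat kernel shows that $J(t,x_0)$ is the covariance of $(g(y)-g(x_0))/\sqrt\tau$ and $(y-x_0)/\sqrt\tau$ under the probability law proportional to $h(y)e^{-|y-x_0|^2/(2\tau)}dy$. By the integrability of $(1+|\psi|)\zeta$, the contribution of $\{|y-x_0|\geq\delta\}$ vanishes as $\tau\downarrow0$, for every $\delta>0$. The substitution $y=x_0+\sqrt\tau\,\eta$ and dominated convergence then give $J(t,x_0)\to\partial g(x_0)/\partial x$. Hence $S$ has the MRP.

Write $\E^{\QQ}[c_i-\Lambda_i|\F_t]=w_i(t,W_t)$, with $w_i$ analytic on $(0,1)\times\R^d$, and set
\[
F_i=J(J^*J)^{-1}\nabla w_i
\]
where $J$ has rank $d$, and $F_i=0$ elsewhere. The strategies $\gamma^i_t=F_i(t,W_t)$ add up to zero. Their gains are $\QQ$-martingales with terminal values $c_i-\Lambda_i$. They are optimal under full information by the argument used in \eqref{eq:concave}.

By (b), a symmetry $\varphi$ of $(g,h)$ preserves all $e_i$. It therefore preserves $h$, so that $\varphi_t=\varphi$. It follows that $\varphi$ preserves $s(t,\cdot)$ and $w_i(t,\cdot)$ and, being an isometry, also $F_i(t,\cdot)$. Theorem~\ref{th:mrp} completes the proof.
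\end{proof}

\begin{Remark}
Condition (b) cannot be omitted. Let $d=1$, $g(x)=x^2$, and $e=1$. Then the consumptions $c_i$ are constant and $S_t=W_t^2+1-t$. An uninformed agent can reach $c_i$ only if $e_i$ is even.
\end{Remark}

\appendix

\section{Iterated volatilities and equidistant level sets}
\label{app:qv}

We denote $\Gamma(\phi,\chi)=\nabla\phi\cdot\nabla\chi$. For a smooth map $f:\R^d\to\R^n$, let $\Phi[f]$ be the sequence of all functions obtained from the coordinates of $f$ by finitely many applications of $\Gamma$. The coordinates themselves are included, and the expressions are listed in a fixed order.

\begin{Lemma}\label{lem:qv}
Let $s$ be smooth on $(0,1)\times\R^d$, $S_t=s(t,W_t)$, and $\Phi(t,\cdot)=\Phi[s(t,\cdot)]$. Then the process $\Phi(t,W_t)$, $t\in(0,1)$, is continuous and $(\F^S_t)$-adapted.
\end{Lemma}

\begin{proof}
Suppose that $\phi$ and $\chi$ are smooth and that $\phi(t,W_t)$ and $\chi(t,W_t)$ are $(\F^S_t)$-adapted. Their covariation over $[t-\delta,t]$ is $\F^S_t$-measurable and equals $\int_{t-\delta}^t\Gamma(\phi,\chi)(r,W_r)\,dr$. Divide by $\delta$, let $\delta\downarrow0$, and use induction.
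\end{proof}

\begin{Lemma}\label{lem:factor}
Let $\Phi$ be a Borel map from a Borel subset $B$ of a Euclidean space to a Polish space. A Borel function $F:B\to\R$ that is constant on the fibers of $\Phi$ is a Borel function of $\Phi$.
\end{Lemma}

\begin{proof}
The Souslin sets $\Phi(\{F<c\})$ and $\Phi(\{F\geq c\})$ are disjoint. By Lusin's separation theorem, they are separated by a Borel set. Hence $F$ is $\sigma(\Phi)$-measurable.
\end{proof}

We write $p\sim p'$ if $\Phi[f](p)=\Phi[f](p')$ and call a union of equivalence classes \emph{saturated}.

\begin{Theorem}\label{th:equi}
Let $f$ be real-analytic on $\R^d$. There is an open saturated set $G$, whose complement has Lebesgue measure zero, such that
\[
\dist(p,E)=\dist(p',E)
\]
for all $p\sim p'$ in $G$ and all nonempty saturated $E\subset G$.
\end{Theorem}

Let $\mathcal A$ be the linear span of the functions in $\Phi[f]$. It is closed under $\Gamma$. Set $H(p)=\{\nabla\phi(p):\phi\in\mathcal A\}$ and let $G$ be the open set where $\dim H(p)$ takes its maximal value $r$. This dimension is determined by the Gram matrices $(\Gamma(\phi_i,\phi_j))$, $\phi_i\in\mathcal A$, which are analytic and constant on the classes. Hence $G$ is saturated and has a null complement.

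Near $q\in G$, the spaces $H$ are spanned by the independent gradients of some $\phi_1,\dots,\phi_r\in\mathcal A$. In particular, they vary continuously. A small connected piece $N_q$ of the level set of $(\phi_1,\dots,\phi_r)$ through $q$ is a manifold with tangent spaces $H^\perp$. All elements of $\mathcal A$ are constant on $N_q$, so $N_q$ lies in the class of $q$.

\begin{Lemma}\label{lem:line}
If $p\sim p'$ and $\phi\in\mathcal A$, then $p+\nabla\phi(p)\sim p'+\nabla\phi(p')$.
\end{Lemma}

\begin{proof}
Denote by $\nabla^j\chi$ the $j$th derivative of $\chi$, regarded as a symmetric $j$-linear form. We claim that $\nabla^j\chi[\nabla\phi_1,\dots,\nabla\phi_j]\in\mathcal A$ for all $\chi,\phi_1,\dots,\phi_j\in\mathcal A$. This is clear for $j=1$. The induction step follows by polarization from the identity
\begin{align*}
\nabla^{j+1}\chi[\nabla\phi,\dots,\nabla\phi]
&=\Gamma\bigl(\phi,\nabla^j\chi[\nabla\phi,\dots,\nabla\phi]\bigr)\\
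&\quad-\tfrac j2\nabla^j\chi[\nabla\Gamma(\phi,\phi),\nabla\phi,\dots,\nabla\phi].
\end{align*}
Consequently, the functions $\theta\mapsto\chi(p+\theta\nabla\phi(p))$ and $\theta\mapsto\chi(p'+\theta\nabla\phi(p'))$ have the same Taylor series at $0$. Being analytic on $\R$, they agree at $\theta=1$.
\end{proof}

\begin{Lemma}\label{lem:normal}
If $q\in G$, $\xi\in H(q)$, and $q+\xi\in G$, then $\xi\in H(q+\xi)$.
\end{Lemma}

\begin{proof}
Write $\xi=\nabla\phi(q)$ with $\phi\in\mathcal A$. By Lemma~\ref{lem:line}, the map $y\mapsto y+\theta\nabla\phi(y)$ sends $N_q$ into a single class. Hence its derivative $L_\theta=\mathrm{Id}+\theta\nabla^2\phi(q)$ satisfies
\[
L_\theta H(q)^\perp\subset H(q+\theta\xi)^\perp.
\]
For $\theta\neq1$ close to $1$, the matrix $L_\theta$ is invertible and $q+\theta\xi\in G$. The two spaces then have the same dimension and coincide. If $\eta\in H(q)^\perp$, then
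\[
\xi\cdot L_\theta\eta=\xi\cdot\eta+\tfrac\theta2\nabla\Gamma(\phi,\phi)(q)\cdot\eta=0.
\]
Thus $\xi\in H(q+\theta\xi)$, and we let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equi}]
Take a class contained in $E$. It is closed, so it has a point $q$ nearest to $p$. As the class contains $N_q$, we have $p-q\in H(q)$. By Lemma~\ref{lem:normal}, $p-q\in H(p)$, that is, $q=p+\nabla\phi(p)$ for some $\phi\in\mathcal A$. By Lemma~\ref{lem:line}, the point $q'=p'+\nabla\phi(p')$ lies in the same class, and
\[
|q'-p'|^2=\Gamma(\phi,\phi)(p')=\Gamma(\phi,\phi)(p)=|q-p|^2.
\]
Hence $\dist(p',E)\leq\dist(p,E)$. The roles of $p$ and $p'$ can be exchanged.
\end{proof}

Let $\nu$ be a unit vector. We say that nonempty sets $(E_n)$ \emph{escape in the direction} $\nu$ if $\rho_n=\dist(0,E_n)\to\infty$ and $q_n/\rho_n\to\nu$ whenever $q_n\in E_n$ and $|q_n|/\rho_n\to1$.

\begin{Lemma}\label{lem:escape}
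In the setting of Theorem~\ref{th:equi}, suppose that saturated sets $E_n\subset G$ escape in the direction $\nu$. Then $\nu\cdot p=\nu\cdot p'$ for all $p\sim p'$ in $G$.
\end{Lemma}

\begin{proof}
Choose $q_n\in E_n$ with $|q_n-p|\leq\dist(p,E_n)+1/n$. Then $|q_n|/\rho_n\to1$, and so $q_n/|q_n|\to\nu$. By Theorem~\ref{th:equi},
\[
-1/n\leq|q_n-p'|-|q_n-p|\longrightarrow\nu\cdot(p-p').
\]
Thus $\nu\cdot(p-p')\geq0$. The opposite inequality follows by symmetry.
\end{proof}

\section{Prices under a Brownian supply}
\label{app:price}

Under full information, the noisy economy reduces to the price impact model of \cite{KP16}; see also Remark~2 in the notation of the source file of \cite{KP19}, on optimal investment under price impact. The existence theorem in \cite{KP16} requires a bounded demand and a smallness condition. Neither is available here, so we give a direct construction. Let $d=k+1$, $p=(x,z)$, and $q=(y,z')$.

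\begin{Theorem}\label{th:price}
Let $a>0$ and let $g$ be a bounded Borel function on $\R^k$, continuous almost everywhere. There is a smooth function $s$ on $[0,1)\times\R^d$, analytic in $p$, with the following properties. The process $S_t=s(t,W_t)$, $S_1=g(X_1)$, is a continuous semimartingale. The formula
\[
\frac{d\QQ}{d\PP}=\mathrm{const}\,\exp\Bigl(-a\int_0^1Z\,dS\Bigr)
\]
defines a probability measure under which $S$ and $\int Z\,dS$ are martingales. Moreover,
\begin{equation}\label{eq:rep}
s(t,p)=\frac{\int K(t,p,q)\,g(y)e^{-az'g(y)}dq}{\int K(t,p,q)\,e^{-az'g(y)}dq},
\end{equation}
where, for a constant $C$,
\begin{equation}\label{eq:gauss}
C^{-1}\tau^{-d/2}e^{-C|p-q|^2/\tau}\leq K(t,p,q)\leq C\tau^{-d/2}e^{-|p-q|^2/(C\tau)}.
\end{equation}
\end{Theorem}

We use two classical results. The first is due to Aronson \cite{Aronson}. If $\beta$ and $c$ are bounded and measurable on $[-1,1)\times\R^d$, then the equation
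\[
\partial_tw+\tfrac12\Delta w+\partial_z(\beta w)+cw=0
\]
has a fundamental solution $K$ that satisfies \eqref{eq:gauss}, with $C$ depending only on $d$ and the bounds for $\beta$ and $c$. For a Borel function $w_1$ of at most exponential growth, $\int K(t,p,q)w_1(q)\,dq$ is a locally H\"older continuous weak solution with terminal value $w_1$.

The second is a special case of a theorem of Friedman \cite{Friedman}. A smooth solution of a system $\partial_tw+\frac12\Delta w=F(w,\nabla w)$ is analytic in the space variables if $F$ is analytic near the range of $(w,\nabla w)$.

\begin{Lemma}\label{lem:pde}
There are smooth functions $u$ and $v>0$ on $(-1,1)\times\R^d$, analytic in $p$, such that, with $s=u/v$, both of them solve
\begin{equation}\label{eq:lin}
\partial_tw+\tfrac12\Delta w+a\,\partial_z(sw)+\tfrac12a^2s^2w=0.
\end{equation}
Formulas \eqref{eq:rep} and \eqref{eq:gauss} hold, and $|\log v|\leq C(1+|z|)$. If $g$ is continuous at $x$, then, as $(t,p')\to(1,p)$,
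\[
(u,v)(t,p')\to(u_1,v_1)(p):=(g(x),1)\,e^{-azg(x)}.
\]
\end{Lemma}

\begin{proof}
For $w=(u,v)\neq0$, let $\pi(w)$ be the projection of $u/|v|\in[-\infty,\infty]$ onto $[m,M]$, and set $\pi(0)=m$. The maps $\pi(w)w$ and $\pi(w)^2w$ are positively homogeneous of degree one and Lipschitz on the unit circle. Hence they are Lipschitz on $\R^2$. With $w_1=(u_1,v_1)$ and $s=\pi(w)$, consider the equation
\begin{equation}\label{eq:mild}
w(t)=T_\tau w_1+\int_t^1\Bigl(a\,\partial_zT_{r-t}(sw)(r)+\tfrac12a^2T_{r-t}(s^2w)(r)\Bigr)dr.
\end{equation}

Set $\lambda=a\sup|g|$. The operators $T_r$ and $\sqrt r\,\partial_zT_r$, $0<r\leq2$, are uniformly bounded for the norm $\sup_pe^{-\lambda|z|}|w(p)|$. Equip the Borel functions on $[-1,1)\times\R^d$ with the norm $\sup_{t,p}e^{-N\tau-\lambda|z|}|w(t,p)|$. In this norm the right side of \eqref{eq:mild} has Lipschitz constant at most
\[
C\int_0^2(1+r^{-1/2})e^{-Nr}dr,
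\]
which is less than $1$ for large $N$. Thus \eqref{eq:mild} has a solution $w=(u,v)$. Its integral term is bounded by $C\sqrt\tau\,e^{\lambda|z|}$, which gives the terminal limits.

Now keep the bounded function $s=\pi(w)$ fixed, and let $K$ be the fundamental solution of the linear equation \eqref{eq:lin}. The weak solution $\int Kw_1\,dq$ is bounded by $Ce^{\lambda|z|}$. By uniqueness for the heat equation under exponential growth, it satisfies Duhamel's formula \eqref{eq:mild}. For fixed $s$ that equation is again a contraction, and therefore $w=\int Kw_1\,dq$.

It follows from \eqref{eq:gauss} that $v>0$, $|\log v|\leq C(1+|z|)$, and $mv\leq u\leq Mv$. Hence $s=u/v$, which is \eqref{eq:rep}. The functions $u$, $v$, and $s$ are locally H\"older continuous. The interior Schauder estimates for the heat equation, first with a right side in divergence form, then show by iteration that they are smooth. Friedman's theorem gives their analyticity in $p$.
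\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:price}]
Set $\ell=\log v$ and $b=\nabla\ell+(0,\dots,0,as)$. The equations \eqref{eq:lin} for $v$ and $u=sv$ become
\begin{equation}\label{eq:sl}
\partial_ts+\tfrac12\Delta s+b\cdot\nabla s=0,\qquad
\partial_t\ell+\tfrac12\Delta\ell+\tfrac12|b|^2+a\,\partial_zs=0.
\end{equation}
We evaluate all functions at $(t,W_t)$ and define, for $t<1$,
\[
B_t=\int_0^t|b|^2dr,\qquad V_t=\int_0^t|\nabla s|^2dr,\qquad L_t=\int_0^tb\cdot dW-\tfrac12B_t.
\]
By It\^o's formula, $dS=\nabla s\cdot(dW-b\,dt)$ and
\begin{align}
L_t&=\ell_t-\ell_0+a\int_0^tS\,dZ+a\int_0^t\partial_zs\,dr\label{eq:L1}\\
&=\ell_t-\ell_0+aS_tZ_t-a\int_0^tZ\,dS.\label{eq:L2}
\end{align}

Let $\theta_n=(1-1/n)\wedge\inf\{t:|W_t|\geq n\}$. We take expectations at $\theta_n$ in \eqref{eq:L1} and in It\^o's formula for the bounded process $S^2$. This gives
\[
\E B_{\theta_n}\leq C+C(\E V_{\theta_n})^{1/2},\qquad
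\E V_{\theta_n}\leq C+C(\E B_{\theta_n}\E V_{\theta_n})^{1/2}.
\]
The second inequality implies $\E V_{\theta_n}\leq C(1+\E B_{\theta_n})$. Together with the first, it bounds both expectations uniformly in $n$. Hence $B_1$ and $V_1$ are finite, and $S$ and $L$ extend to continuous semimartingales on $[0,1]$. By Lemma~\ref{lem:pde}, $S_1=g(X_1)$ and $\ell_t\to-aS_1Z_1$ as $t\uparrow1$. From \eqref{eq:L2} we obtain that
\[
L_1=-\ell_0-a\int_0^1Z\,dS.
\]

Let $\QQ_n$ be the probability measure with density $e^{L_{\theta_n}}$. Its relative entropy is
\[
H_n=\E^{\QQ_n}[L_{\theta_n}]=\tfrac12\E^{\QQ_n}[B_{\theta_n}]<\infty.
\]
The integral $\int Z\,dS$ stopped at $\theta_n$ is a $\QQ_n$-martingale. Thus \eqref{eq:L2} yields
\[
H_n\leq C\bigl(1+\E^{\QQ_n}|Z_{\theta_n}|\bigr)\leq C\bigl(2+\sqrt{2H_n}\bigr).
\]
Therefore $(H_n)$ is bounded and the densities are uniformly integrable. It follows that $e^{L_1}$ is the density of a probability measure $\QQ\sim\PP$ and that $\E^{\QQ}[B_1]<\infty$.

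Under $\QQ$, the process $S$ is a bounded local martingale, hence a martingale with $\E^{\QQ}[V_1]<\infty$. Also $\E^{\QQ}[\sup_tZ_t^2]<\infty$, because $\E^{\QQ}[B_1]<\infty$. Thus $(\int_0^1Z^2dV)^{1/2}$ is $\QQ$-integrable, and $\int Z\,dS$ is a $\QQ$-martingale.
\end{proof}

\begin{Remark}\label{rem:regular}
Suppose that $g$ is smooth and is bounded together with all its derivatives. Then the Schauder estimates in the proof of Lemma~\ref{lem:pde} hold on unit cylinders up to $t=1$. As $|\log v|\leq C(1+|z|)$, they bound $b$ and each of its derivatives by $Ce^{C|z|}$.

For $r\in(0,1)$ and $N>0$, let $w$ be the solution of \eqref{eq:lin} before time $r$ given by the fundamental solution and the terminal value $v(r,p)\cosh(Nz)$. The ratio $w/v$ solves the first equation in \eqref{eq:sl}, and so it defines a nonnegative local martingale under $\QQ$. Fatou's lemma and the Gaussian upper bound give
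\[
\E^{\QQ}[\cosh(NZ_r)]\leq w(0,0)/v(0,0)\leq C_N,
\]
uniformly in $r$. Hence $b(t,W_t)$ and $Z$ are regular in the sense of Section~\ref{sec:all}.
\end{Remark}

\end{document}
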